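\documentclass[12pt]{amsart}
\usepackage{amssymb, amsthm, tikz}
\usepackage{mathtools}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{\textbf{Theorem}}[section]
\newtheorem{proposition}[theorem]{\textbf{Proposition}}
\newtheorem{corollary}[theorem]{\textbf{Corollary}}
\newtheorem{lemma}[theorem]{\textbf{Lemma}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eN}{\mathsf{N}}
\newcommand{\eE}{\mathsf{E}}
\newcommand{\eS}{\mathsf{S}}
\newcommand{\eW}{\mathsf{W}}
\DeclareMathOperator{\rk}{rk}

\title{Pipe Dreams and Free Fermionic Cauchy Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Naprienko's free fermionic Schur functions depend on two sequences of parameters, which sit on the diagonals of a Young diagram. We show that each sequence can instead follow the pipes of an arbitrary pipe dream. The resulting functions still satisfy
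\[
\sum_{\lambda}s_{\lambda;a,b}(x/y)\widehat{s}_{\lambda;a,b}(z/w) = \prod_{i,j}\frac{1+y_iz_j}{1-x_iz_j}\frac{1+x_iw_j}{1-y_iw_j},
\]
and $\widehat s_{\lambda;a,b}(z/w)$ is an explicit multiple of $s_{\lambda';b',a'}(w/z)$. The family also contains the factorial and the refined canonical Grothendieck polynomials. We evaluate the sum over the partitions in any rectangle in closed form, so no convergence hypothesis is needed.

We then prove the converse. Every free fermionic deformation of the Cauchy identity in which the skew functions vanish unless $\mu\subseteq\lambda$ is, up to normalization, one of these.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The \emph{Cauchy identity} $\sum_\lambda s_\lambda(x)s_\lambda(z)=\prod_{i,j}(1-x_iz_j)^{-1}$ expresses the orthonormality of the Schur functions. Berele and Regev \cite{BR87} extended it to the supersymmetric Schur functions $s_\lambda(x/y)$. Several inhomogeneous deformations of the Schur functions satisfy this identity with an unchanged right-hand side. They differ in where their parameters sit in the Young diagram.

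The \emph{free fermionic Schur functions} of Naprienko \cite{Nap23} have two sequences of parameters, both attached to the diagonals. They contain the Frobenius-Schur functions \cite{OlRV03} and Molev's double and dual Schur functions \cite{Mol09}, and they are closely related to the functions of Aggarwal, Borodin, Petrov, and Wheeler \cite{ABPW21}. The main theorem of \cite{Nap23} is their supersymmetric Cauchy identity, which is stated under a termination or a convergence condition. Bump, Hardt, and Scrimshaw \cite{BHS24} derived its skew form from a deformed boson-fermion correspondence under an analytic assumption. In \cite{BHS25} they removed the assumption when one sequence is zero.

The \emph{refined canonical Grothendieck polynomials} of Hwang, Jang, Kim, Song, and Song \cite{HJKSS21} have parameters attached to the rows and the columns. Their duals are found in \cite{HJKSS21}, and free fermionic constructions appear in \cite{Iw21,IMS24}. The \emph{factorial Grothendieck polynomials} \cite{McN06,IN13} combine diagonal parameters with one row parameter.

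In this paper, we place these examples in one family and prove that the family is complete. A \emph{pipe dream} divides the grid lines of a quadrant into pipes that run down and right, and that either cross or bounce at each vertex. Writing a parameter on each pipe gives an \emph{array}. We define functions $s_{\lambda/\mu;a,b}$ and $\widehat s_{\lambda/\mu;a,b}$ for any two arrays $a$ and $b$, whose pipe dreams need not be related. The examples above use only the two constant pipe dreams:
\begin{enumerate}
\item all pipes of $a$ and of $b$ bounce: free fermionic Schur functions,
\item $a=0$ and all pipes of $b$ cross: refined canonical Grothendieck polynomials,
\item all pipes of $a$ bounce and all pipes of $b$ cross: a common extension of (2) and of the factorial Grothendieck polynomials.
\end{enumerate}

Our first main result (Theorems \ref{thm:duality} and \ref{thm:cauchy}) is that, for every pair of arrays,
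\begin{equation}\label{eq:intro}
\sum_{\lambda}\kappa_\lambda\, s_{\lambda;a,b}(x/y)\,s_{\lambda';b',a'}(w/z) = \prod_{i,j}\frac{1+y_iz_j}{1-x_iz_j}\frac{1+x_iw_j}{1-y_iw_j}.
\end{equation}
Here $a'$ is the negative transpose of $a$, and $\kappa_\lambda$ is an explicit product over boxes of $\lambda$. We point out three features of this identity.
\begin{enumerate}
\item It holds for uncountably many pairs of pipe dreams, each carrying two doubly infinite sequences of free parameters. When all pipes bounce, $\kappa_\lambda=1$ and we recover the main theorem of \cite{Nap23}.
\item It is an identity of formal power series, with no hypothesis on the variables.
\item It is the limit of a finite identity (Theorem \ref{thm:finite}). With $N$ variables in each set, the sum over the partitions in any rectangle is an explicit $2N\times 2N$ determinant divided by two Cauchy determinants.
\end{enumerate}

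Our second main result (Theorem \ref{thm:converse}) is the converse. Let $P_\lambda$ and $Q_\lambda$ be formal deformations of the Schur functions, with $P_\emptyset=Q_\emptyset=1$, that satisfy the Cauchy identity. Suppose that $P_{\lambda/\mu}=Q_{\lambda/\mu}=0$ unless $\mu\subseteq\lambda$, and that each $P_\lambda$ is free fermionic, that is, a tau function of the KP hierarchy. Then $P_\lambda$ and $Q_\lambda$ are scalar multiples of $s_{\lambda;a,b}$ and $\widehat s_{\lambda;a,b}$ for a unique pair of arrays. We do not classify the deformations that are not free fermionic, such as the Hall-Littlewood functions.

Our approach is to attach two rational functions to each edge of the grid. When all pipes bounce, these are the double shifted powers, whose biorthogonality is due to Miyaura and Mukaihira and is used in \cite{ABPW21,BHS24}; see Section 2 of \cite{BHS24}. In general each partition selects a different biorthogonal system, but the exterior products remain biorthogonal. For the converse, we show that each box determines an ideal of the ring of symmetric functions, and that this ideal can only be deformed by a translation. The translations for adjacent boxes differ by a single variable, which is the label of the edge between them.

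Some other work is close to ours. For $b=0$, each of our functions is a multi-Schur function of Lascoux, and Iwao \cite{Iw21} studied duals of such functions. Lascoux and Naruse \cite{LN14} proved a Cauchy identity in a rectangle for Grothendieck polynomials. Block determinants like ours occur for averages of characteristic polynomials \cite{BS06}. The nearest precedent for the converse is Okounkov's classification of interpolation polynomials \cite{Ok98}, which starts from a grid of interpolation nodes.

\section{Preliminaries}

We use the notation of Chapter I of \cite{Mac95}. A \emph{box} is a pair $\alpha=(i,j)$ of positive integers, drawn in row $i$ and column $j$. Its content is $c(\alpha)=j-i$ and its transpose is $\alpha'=(j,i)$. We write $\alpha\preceq\beta$ if $\beta$ is weakly above and weakly to the right of $\alpha$.

Let $R$ be a commutative ring that is complete and separated with respect to an ideal $\mm$. All parameters lie in $\mm$. The basic example is the completion of a polynomial ring over $\Z$ at the ideal of its variables; for complex parameters see Remark \ref{rem:analytic}. Let $\Lambda$ be the $\mm$-adic completion of the ring of symmetric functions over $R$, with the Hall pairing $\langle\,,\rangle$.

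Our constructions commute with reduction modulo $\mm^k$, so \emph{in all proofs we assume that $\mm$ is nilpotent}. Then $\Lambda=R[h_1,h_2,\dots]$. For $t\in\mm$, the element $1-tu$ is a unit of $R[u]$, and $u-t=u(1-tu^{-1})$ is a unit of $R[u,u^{-1}]$. A family in a free $R$-module that is congruent to a basis modulo $\mm$ is itself a basis. As in the formal reading of the integrals in \cite{BHS24}, we write $\oint f$ for the coefficient of $u^{-1}$ in a Laurent series $f$.

Let $H(u)=\sum_{k\ge0}h_ku^k$. For $x=(x_1,\dots,x_N)$ and $y=(y_1,\dots,y_N)$, the specialization $f\mapsto f(x/y)$ of $\Lambda$ is given by
\[
H(u)\mapsto\prod_{i=1}^N\frac{1+y_iu}{1-x_iu}.
\]
The involution $\omega$ sends $H(u)$ to $H(-u)^{-1}$, so $(\omega f)(x/y)=f(y/x)$. We denote the right-hand side of \eqref{eq:intro} by $\Pi(x/y;z/w)$.

\section{Pipe dreams}

\subsection{Arrays of parameters}
An \emph{edge} $e$ is the common side of two adjacent boxes $e^-\preceq e^+$. A \emph{vertex} is the common corner of four boxes. We name the four edges at a vertex $\eN,\eE,\eS,\eW$ by their compass directions. An \emph{array} is a labeling $e\mapsto a_e\in\mm$ of the edges such that, at every vertex,
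\begin{equation}\label{eq:array}
(u-a_\eW)(u-a_\eN)=(u-a_\eS)(u-a_\eE).
\end{equation}
The dual array is $a'_e=-a_{e'}$, where $e'$ is the transposed edge.

Over a domain, \eqref{eq:array} says that the labels pass through each vertex in one of two ways:
\[
\begin{tikzpicture}[scale=0.7,line width=1pt]
\draw (-1,0)--(1,0); \draw (0,-1)--(0,1);
\node at (0,-1.7) {cross: $a_\eW=a_\eE,\ a_\eN=a_\eS$};
\draw[rounded corners=10pt] (8,0)--(9,0)--(9,-1);
\draw[rounded corners=10pt] (9,1)--(9,0)--(10,0);
\node at (9,-1.7) {bounce: $a_\eW=a_\eS,\ a_\eN=a_\eE$};
\end{tikzpicture}
\]
Borrowing a term from Schubert calculus \cite{KM05}, we call a choice of one picture at each vertex a \emph{pipe dream}. Two pipes may cross any number of times.

For $k\in\Z$, let $e_k$ be the edge between the boxes of contents $k-1$ and $k$ in the union of the first row and the first column, and let $a_k=a_{e_k}$. Exactly one pipe starts at each $e_k$. Hence a pipe dream and an arbitrary sequence $(a_k)_{k\in\Z}$ determine an array, and over a domain every array arises in this way. The array is \emph{diagonal} if all pipes bounce, that is, if $a_e=a_{c(e^+)}$ for all $e$. It is \emph{straight} if all pipes cross.

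We define shifted powers whose exponent is a box by $(u|a)^{(1,1)}=(u;a)^{(1,1)}=1$ and
\[
(u|a)^{e^+}=(u-a_e)\,(u|a)^{e^-},\qquad (u;a)^{e^+}=(1-a_eu)\,(u;a)^{e^-}.
\]
These rules are consistent by \eqref{eq:array}, and $(u|a)^\alpha=u^{c(\alpha)}(u^{-1};a)^\alpha$. If $\alpha\preceq\beta$, then $(u|a)^\beta/(u|a)^\alpha$ is a product of $c(\beta)-c(\alpha)$ factors $u-a_e$. Likewise, $(u;a)^\beta/(u;a)^\alpha$ is a product of as many factors $1-a_eu$.

\subsection{Edge functions}
Fix two arrays $a$ and $b$. For an edge $e$, let
\[
d_e=1-a_eb_e,\qquad \phi_e=\phi_e^{a,b}=\frac{(u|a)^{e^-}}{(u;b)^{e^+}},\qquad \psi_e=\psi_e^{a,b}=d_e\frac{(u;b)^{e^-}}{(u|a)^{e^+}}.
\]
For $e=e_k$ we write $d_k,\phi_k,\psi_k$. We order the edges partially by $e<f$ if $e^+\preceq f^-$. Below, $F$ and $G$ are power series with coefficients in any commutative $R$-algebra $R'$.

\begin{lemma}\label{lem:edge}
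If $e<f$, then $\oint F(u^{-1})\phi_e\psi_f=0$ and $\oint F(u)\psi_e\phi_f=0$. For all edges $e$ and $f$,
\begin{gather}
\oint F(u^{-1})\phi_e\psi_e=F(b_e),\qquad \oint F(u)\psi_e\phi_e=F(a_e),\notag\\
\oint F(u)\,\psi^{a,b}_e\phi^{a,b}_f=\frac{d_e}{d_f}\oint F(u^{-1})\,\phi_e^{b,a}\psi_f^{b,a}.\label{eq:swap}
\end{gather}
\end{lemma}
\begin{proof}
We have $\psi_e^{a,b}(u^{-1})=d_eu\,\phi_e^{b,a}(u)$ and $\phi_f^{a,b}(u^{-1})=d_f^{-1}u\,\psi_f^{b,a}(u)$. Since $\oint g(u)=\oint u^{-2}g(u^{-1})$, we get \eqref{eq:swap}. It remains to treat the formulas with $F(u^{-1})$.

Let $e<f$ and $r=c(f^-)-c(e^+)$. Then $(u;b)^{f^-}/(u;b)^{e^+}$ is a polynomial of degree at most $r$, and $(u|a)^{e^-}/(u|a)^{f^+}\in u^{-r-2}R[u^{-1}]$. So $\phi_e\psi_f\in u^{-2}R[u^{-1}]$, which gives the vanishing. Finally, $\phi_e\psi_e=(u-a_e)^{-1}+b_e(1-b_eu)^{-1}$, so $\oint u^{-k}\phi_e\psi_e=b_e^k$ for $k\ge0$.
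\end{proof}

\subsection{Rims}
Let $\lambda^\circ$ be the partition obtained from $\lambda$ by deleting all its removable boxes. On each diagonal, take the first box that is not in $\lambda^\circ$. These boxes form an infinite ribbon, which we call the \emph{rim} of $\lambda$. Let $e_k(\lambda)$ be the edge between its boxes of contents $k-1$ and $k$. Then
\[
e_k(\lambda)<e_{k+1}(\lambda),\qquad e_k(\emptyset)=e_k,\qquad e_k(\lambda')=e_{1-k}(\lambda)'.
\]
We write $\lambda(i)=e_{\lambda_i-i+1}(\lambda)$. Explicitly, $\lambda(i)$ is the left side of the box $(i,\lambda_i+1)$ if $\lambda_i>\lambda_{i+1}$, and the bottom side of this box otherwise.

\begin{lemma}\label{lem:block}
Let $\lambda$ and $\mu$ have at most $n$ parts, and let $\mu\not\subseteq\lambda$. Then
\[
\det\Big(\oint F(u^{-1})\phi_{\lambda(i)}\psi_{\mu(j)}\Big)_{1\le i,j\le n}=\det\Big(\oint F(u)\psi_{\lambda(i)}\phi_{\mu(j)}\Big)_{1\le i,j\le n}=0.
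\]
\end{lemma}
\begin{proof}
Some removable box $(r,\mu_r)$ of $\mu$ is not in $\lambda$. Then $\lambda(r)^+=(r,\lambda_r+1)\preceq(r,\mu_r)=\mu(r)^-$. So $\lambda(i)<\mu(j)$ whenever $i\ge r\ge j$. By Lemma \ref{lem:edge}, both matrices have a zero block of size $(n-r+1)\times r$.
\end{proof}

Fix $m,n\ge1$. Let $\mathcal I=\{1-n,\dots,m\}$, and let $\mathcal P$ be the module of polynomials in $u$ of degree less than $m+n$. We pair the free modules
\[
V=\frac{(u|a)^{(n+1,1)}}{(u;b)^{(1,m+1)}}\,\mathcal P,\qquad V^*=\frac{(u;b)^{(n+1,1)}}{(u|a)^{(1,m+1)}}\,\mathcal P
\]
by $(\phi,\psi)=\oint\phi\psi$, and their exterior powers by determinants. For $\lambda\subseteq(m^n)$, let
\[
\Phi_\lambda=\phi_{\lambda(1)}\wedge\dots\wedge\phi_{\lambda(n)},\qquad \Psi_\lambda=\psi_{\lambda(1)}\wedge\dots\wedge\psi_{\lambda(n)}.
\]

\begin{proposition}[Biorthogonality]\label{prop:biorth}
For each $\lambda\subseteq(m^n)$, the families $(\phi_{e_k(\lambda)})_{k\in\mathcal I}$ and $(\psi_{e_k(\lambda)})_{k\in\mathcal I}$ are dual bases of $V$ and $V^*$. The families $(\Phi_\lambda)$ and $(\Psi_\lambda)$, where $\lambda\subseteq(m^n)$, are dual bases of $\bigwedge^nV$ and $\bigwedge^nV^*$.
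\end{proposition}
\begin{proof}
The rim of $\lambda$ contains $(n+1,1)$ and $(1,m+1)$. So $e=e_k(\lambda)$ satisfies $(n+1,1)\preceq e^-$ and $e^+\preceq(1,m+1)$ for $k\in\mathcal I$. Hence $\phi_e$ and $\psi_e$ are the prefactors of $V$ and $V^*$ times polynomials of degree at most $(k-1+n)+(m-k)=m+n-1$.

By Lemma \ref{lem:edge} with $F=1$, the first two families have the identity as their pairing matrix. In particular $(\Phi_\lambda,\Psi_\lambda)=1$, while $(\Phi_\lambda,\Psi_\mu)=0$ for $\lambda\ne\mu$ by Lemma \ref{lem:block}. Each of the four families has as many members as the rank of its module. Since the pairing matrices are invertible, all four are bases.
\end{proof}

\subsection{Transfer operators}
We extend scalars to $R'$ and define operators $U(F)$ and $L(F)$ on $V$ by
\[
(U(F)\phi,\psi)=\oint F(u^{-1})\phi\psi,\qquad (L(F)\phi,\psi)=\oint F(u)\phi\psi\qquad(\psi\in V^*).
\]
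By Lemma \ref{lem:edge}, in the basis $(\phi_k)_{k\in\mathcal I}$ the matrix $U(F)$ is upper triangular with diagonal entries $F(b_k)$, and $L(F)$ is lower triangular with diagonal entries $F(a_k)$. With $d=\operatorname{diag}(d_k)$, formula \eqref{eq:swap} becomes
\begin{equation}\label{eq:LU}
L^{a,b}(F)=d\;U^{b,a}(F)^{T}\,d^{-1}.
\end{equation}

\begin{proposition}\label{prop:mult}
We have $U(FG)=U(F)U(G)$ and $L(FG)=L(F)L(G)$.
\end{proposition}
\begin{proof}
Let $O=R'[[u^{-1}]]$. Since $\phi_{k-1}/\phi_k=(u^{-1}-b_k)/(1-a_{k-1}u^{-1})$, we have $O\phi_k=R'\phi_k\oplus O\phi_{k-1}$. Thus $O\phi_m=V\oplus O\phi_{-n}$. The second summand is orthogonal to $V^*$ by Lemma \ref{lem:edge}. So $U(F)$ is multiplication by $F(u^{-1})$ on the $O$-module $O\phi_m/O\phi_{-n}$. The claim for $L$ follows from \eqref{eq:LU}.
\end{proof}

\section{Schur functions}

\subsection{Definition and degenerations}
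For partitions $\lambda$ and $\mu$ with at most $n$ parts, we define two elements of $\Lambda$ by
\begin{align}
s_{\lambda/\mu;a,b}&=\prod_{k=1-n}^{0}H(b_k)^{-1}\cdot\det\Big(\oint H(u^{-1})\,\phi_{\lambda(i)}\psi_{\mu(j)}\Big)_{1\le i,j\le n},\label{eq:def}\\
\widehat s_{\lambda/\mu;a,b}&=\prod_{k=1-n}^{0}H(a_k)^{-1}\cdot\det\Big(\oint H(u)\,\psi_{\lambda(i)}\phi_{\mu(j)}\Big)_{1\le i,j\le n}.\label{eq:defdual}
\end{align}
We omit $\mu$ when it is empty. By \eqref{eq:swap},
\begin{equation}\label{eq:hat}
\widehat s_{\lambda/\mu;a,b}=\prod_{i=1}^n\frac{d_{\lambda(i)}}{d_{\mu(i)}}\cdot s_{\lambda/\mu;b,a}.
\end{equation}
The definitions do not depend on $n$. Indeed, $\lambda(n+1)=\mu(n+1)=e_{-n}$, so passing to $n+1$ in \eqref{eq:def} adds the row $(0,\dots,0,H(b_{-n}))$. In particular, $s_{\emptyset;a,b}=\widehat s_{\emptyset;a,b}=1$.

Modulo $\mm$, formula \eqref{eq:def} is the Jacobi-Trudi formula for $s_{\lambda/\mu}$. It is homogeneous of degree $|\lambda|-|\mu|$ if we give $u,a_e,b_e,h_k$ the degrees $1,1,-1,k$. Therefore
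\begin{equation}\label{eq:degree}
s_{\lambda;a,b}\equiv s_\lambda \pmod{\mm},\qquad \langle s_{\lambda;a,b},s_\mu\rangle\in\mm^{\left|\,|\lambda|-|\mu|\,\right|},
\end{equation}
and the same holds for $\widehat s_{\lambda;a,b}$.

\begin{example}
Let $b=0$ and $\lambda=(2,2)$, and consider the vertex at the center of $\lambda$. Then $\phi_{\lambda(2)}=(u-a_\eS)/(u-a_\eW)$, and row and column operations give
\[
s_{(2,2);a,0}(x/y)=s_{(2,2)}(x,a_\eW\,/\,y,-a_\eS).
\]
This is $s_{(2,2)}(x/y)$ if the pipes bounce there, and $s_{(2,2)}(x,a_0/y,-a_1)$ if they cross.
\end{example}

\begin{proposition}[Weyl determinant formula]\label{prop:weyl}
Let $N=n\ge\ell(\lambda)$ and $y_i=-a_{1-i}$. Put $f_i^\lambda=\phi_{\lambda(i)}/(u|a)^{(n+1,1)}$. Then
\[
s_{\lambda;a,b}(x/y)=\frac{\det(f_i^\lambda(x_j))_{1\le i,j\le n}}{\det(f_i^\emptyset(x_j))_{1\le i,j\le n}}.
\]
\end{proposition}
\begin{proof}
Here $H(u^{-1})\phi_{\lambda(i)}=f_i^\lambda/\prod_k(u-x_k)$, and both $f_i^\lambda$ and $\psi_{1-j}$ lie in $R[u]$. So the $(i,j)$ entry in \eqref{eq:def} is $\sum_kf_i^\lambda(x_k)\psi_{1-j}(x_k)/\prod_{l\ne k}(x_k-x_l)$. Hence $s_{\lambda;a,b}(x/y)$ is $\det(f_i^\lambda(x_j))$ times a factor independent of $\lambda$. The case $\lambda=\emptyset$ determines this factor.
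\end{proof}

\begin{theorem}[Degenerations]\label{thm:degen}
We have the following special cases.
\begin{enumerate}
\item If $a$ and $b$ are diagonal, then $s_{\lambda/\mu;a,b}(x/y)$ is the free fermionic Schur function of \cite{Nap23}.
\item If $a$ is diagonal and $b$ is straight, then Proposition \ref{prop:weyl} holds with
\[
f_i^\lambda(u)=\prod_{k=1-n}^{\lambda_i-i}(u-a_k)\cdot\frac{(1-b_0u)(1-b_{-1}u)\cdots(1-b_{2-i}u)}{(1-b_1u)(1-b_2u)\cdots(1-b_{\lambda_i}u)}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
For (1), see Appendix \ref{sec:sv}. Part (2) follows from $\lambda(i)^+=(i,\lambda_i+1)$.
\end{proof}

For $a=0$, part (2) is Definition 1.1 of \cite{HJKSS21}, with $\alpha_k=b_k$ and $\beta_k=b_{1-k}$. If instead $b_k=0$ for $k>0$ and $b_k=-\beta$ for $k\le0$, it is the determinant formula for the factorial Grothendieck polynomials \cite{IN13}, up to a scalar and a change of parameters.

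\subsection{Branching and duality}
For $\lambda,\mu\subseteq(m^n)$, the determinants in \eqref{eq:def} and \eqref{eq:defdual} are the matrix coefficients
\begin{equation}\label{eq:coef}
(U(H)\Phi_\lambda,\Psi_\mu)\qquad\text{and}\qquad(L(H)\Phi_\mu,\Psi_\lambda)
\end{equation}
of the $n$th exterior powers of the transfer operators.

\begin{proposition}[Branching rules]\label{prop:branch}
We have $s_{\lambda/\mu;a,b}=0$ unless $\mu\subseteq\lambda$, and
\[
s_{\lambda/\nu;a,b}(x,\tilde x/y,\tilde y)=\sum_\mu s_{\lambda/\mu;a,b}(x/y)\,s_{\mu/\nu;a,b}(\tilde x/\tilde y).
\]
The same holds for the functions $\widehat s$.
\end{proposition}
\begin{proof}
The vanishing is Lemma \ref{lem:block}. Taking the union of sets of variables multiplies the series $H$. So the formula follows from \eqref{eq:coef} and Propositions \ref{prop:biorth} and \ref{prop:mult}.
\end{proof}

Let
\[
\kappa_\lambda=\prod\frac{1-a_\eW b_\eN}{1-a_\eS b_\eE},
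\]
where the product is over the southeast vertices of the boxes of $\lambda^\circ$. Note that $\kappa_\lambda=1$ if both arrays are diagonal, or if one of them is zero.

\begin{theorem}[Duality]\label{thm:duality}
For all arrays $a$ and $b$,
\[
\widehat s_{\lambda;a,b}(z/w)=\kappa_\lambda\,s_{\lambda';b',a'}(w/z).
\]
\end{theorem}
\begin{proof}
Let $\lambda\subseteq(m^n)$. We first compare the bases $(\phi_k)$ and $(\phi_{e_k(\lambda)})$ of $V$. Build $\lambda^\circ$ one box at a time. Adding the box $(i,j)$ changes the ribbon of first outside boxes at one vertex, where the edges $\eW,\eN$ are replaced by $\eS,\eE$. With $\chi=(u|a)^{(i+1,j)}/(u;b)^{(i,j+1)}$, we have
\[
\phi_\eW=(1-b_\eN u)\chi,\quad\phi_\eN=(u-a_\eW)\chi,\quad\phi_\eS=(1-b_\eE u)\chi,\quad\phi_\eE=(u-a_\eS)\chi.
\]
So $\phi_\eW\wedge\phi_\eN=(1-a_\eW b_\eN)\,\chi\wedge u\chi$ and $\phi_\eS\wedge\phi_\eE=(1-a_\eS b_\eE)\,\chi\wedge u\chi$. Hence $\bigwedge_{k\in\mathcal I}\phi_k=\kappa_\lambda\bigwedge_{k\in\mathcal I}\phi_{e_k(\lambda)}$.

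The matrix of $L(H)$ from the first basis to the second has entries $\oint H(u)\psi_{e_k(\lambda)}\phi_l$ and determinant $\kappa_\lambda\prod_{k\in\mathcal I}H(a_k)$. By Proposition \ref{prop:mult}, its inverse has entries $\oint H(u)^{-1}\psi_l\phi_{e_k(\lambda)}$. The complement of $\{\lambda_i-i+1\}_{i\le n}$ in $\mathcal I$ consists of the numbers $k_i=i-\lambda_i'$ with $i\le m$. So Jacobi's formula for complementary minors gives
\begin{equation}\label{eq:jacobi}
\widehat s_{\lambda;a,b}=(-1)^{|\lambda|}\kappa_\lambda\prod_{k=1}^mH(a_k)\cdot\det\Big(\oint H(u)^{-1}\phi_{e_{k_i}(\lambda)}\psi_j\Big)_{1\le i,j\le m}.
\end{equation}

Now compute $\omega s_{\lambda';b',a'}$ from \eqref{eq:def} with $m$ rows. The prefactor is $\prod_{k=1}^mH(a_k)$. The edges involved are $\lambda'(i)=e_{k_i}(\lambda)'$ and $e_{1-j}=(e_j)'$. Put $v=-u^{-1}$. Then $(u|b')^{\alpha'}=u^{-c(\alpha)}/(v;b)^\alpha$ and $(u;a')^{\alpha'}=v^{c(\alpha)}/(v|a)^\alpha$. For edges $e,f$ with $c(e^+)=k$ and $c(f^+)=l$, it follows that
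\[
\phi^{b',a'}_{e'}(u)=(-1)^kv\,\phi_e(v),\qquad\psi_{f'}^{b',a'}(u)=(-1)^{l-1}v\,\psi_f(v).
\]
The coefficient of $u^{-1}$ in $v^2g(v)$ is $-\oint g$. Therefore
\[
\oint H(-u^{-1})^{-1}\phi^{b',a'}_{e'}\psi^{b',a'}_{f'}=(-1)^{k+l}\oint H(u)^{-1}\phi_e\psi_f.
\]
In the determinant these signs multiply to $(-1)^{|\lambda|}$. Comparing with \eqref{eq:jacobi}, we obtain $\widehat s_{\lambda;a,b}=\kappa_\lambda\,\omega s_{\lambda';b',a'}$.
\end{proof}

\subsection{Cauchy identities}
Let $x,y,z,w$ each consist of $N$ variables, and let
\[
\Theta_m(x_i,z_j)=\prod_{k=1}^m\frac{(x_i-a_k)(z_j-b_k)}{(1-b_kx_i)(1-a_kz_j)},\qquad
\Theta'_n(y_j,w_i)=\prod_{k=1-n}^0\frac{(y_j+a_k)(w_i+b_k)}{(1+b_ky_j)(1+a_kw_i)}.
\]
We define four $N\times N$ matrices by
\[
C_{ij}=\frac1{x_i+y_j},\quad \widehat C_{ij}=\frac1{w_i+z_j},\quad K_{ij}=\frac{1-\Theta_m(x_i,z_j)}{1-x_iz_j},\quad K'_{ij}=\frac{1-\Theta'_n(y_j,w_i)}{1-y_jw_i}.
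\]

\begin{theorem}[Finite Cauchy identity]\label{thm:finite}
For all arrays $a,b$ and all $m,n\ge1$,
\begin{equation}\label{eq:finite}
\sum_{\lambda\subseteq(m^n)}s_{\lambda;a,b}(x/y)\,\widehat s_{\lambda;a,b}(z/w)=\frac{1}{\det C\,\det\widehat C}\,\det\begin{pmatrix}C&K\\-K'&\widehat C\end{pmatrix}.
\end{equation}
In particular, the sum depends on the sequences $(a_k)$ and $(b_k)$ but not on the pipe dreams.
\end{theorem}
\begin{proof}
We invert the sums $x_i+y_j$ and $w_i+z_j$ and the differences of variables in the same set, none of which is a zero divisor. Let $U=U(H)(x/y)$ and $L=L(H)(z/w)$, written in the basis $(\phi_k)$. Subscripts $-$ and $+$ refer to the indices $k\le0$ and $k>0$. The prefactors in \eqref{eq:def} and \eqref{eq:defdual} are $(\det U_{--})^{-1}$ and $(\det L_{--})^{-1}$. By Proposition \ref{prop:biorth},
\[
\sum_{\lambda\subseteq(m^n)}(U\Phi_\lambda,\Psi_\emptyset)(L\Phi_\emptyset,\Psi_\lambda)=(UL\Phi_\emptyset,\Psi_\emptyset)=\det(U_{--}L_{--}+U_{-+}L_{+-}).
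\]
So the left-hand side of \eqref{eq:finite} is $\det(1+U_{--}^{-1}U_{-+}L_{+-}L_{--}^{-1})$.

Next we factor $U_{--}^{-1}U_{-+}$. Write $H(u^{-1})=\prod_i\frac{u+y_i}{u-x_i}=1+\sum_i\frac{r_i}{u-x_i}$, expanded in powers of $u^{-1}$. For $l\le0<k$, the functions $\psi_l$ and $\phi_k$ lie in $R[u]$. Define matrices $X,Y,B$ by
\[
X_{ik}=\phi_k(x_i),\qquad Y_{lj}=\psi_l(-y_j),\qquad B_{li}=\psi_l(x_i)\,r_i.
\]
Then $U_{-+}=BX$. Let $\theta_k=(u|a)^{e_k^+}/(u;b)^{e_k^+}$. A direct calculation gives
\[
(u-v)\phi_k(u)\psi_k(v)=\frac{\theta_k(u)}{\theta_k(v)}-\frac{\theta_{k-1}(u)}{\theta_{k-1}(v)}.
\]
Summing over $1-n\le k\le0$ with $v=-y_j$, we get
\[
(U_{--}Y)_{lj}=\oint\frac{H(u^{-1})}{u+y_j}\,\psi_l(u)\Big(1-\frac{\theta_{-n}(u)}{\theta_{-n}(-y_j)}\Big).
\]
The second term contributes nothing, because $\psi_l\theta_{-n}\in u^{-1}R[u^{-1}]$. Since $H(u^{-1})/(u+y_j)=\sum_ir_iC_{ij}/(u-x_i)$, the first term gives $(BC)_{lj}$. Thus $U_{--}Y=BC$, and
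\[
U_{--}^{-1}U_{-+}=YC^{-1}X.
\]

Let $\widehat X$ and $\widehat Y$ be obtained from $X$ and $Y$ by replacing $(a,b,x,y)$ with $(b,a,z,w)$. By \eqref{eq:LU}, we have $L_{+-}L_{--}^{-1}=d_+\widehat X^T\widehat C^{-1}\widehat Y^Td_-^{-1}$. The sums that define the entries of $Xd_+\widehat X^T$ and $\widehat Y^Td_-^{-1}Y$ telescope, by the identity
\[
(1-xz)(1-a_kb_k)=(1-b_kx)(1-a_kz)-(x-a_k)(z-b_k)
\]
and its version with $(x,z)$ replaced by $(-y,-w)$. This gives $Xd_+\widehat X^T=K$ and $\widehat Y^Td_-^{-1}Y=K'$. Hence the left-hand side of \eqref{eq:finite} is $\det(1+C^{-1}K\widehat C^{-1}K')$. By the formula for a block determinant, so is the right-hand side.
\end{proof}

We now obtain our first main result.

\begin{theorem}[Cauchy identity]\label{thm:cauchy}
For all arrays $a$ and $b$, we have in $R[[x,y,z,w]]$
\[
\sum_\lambda s_{\lambda;a,b}(x/y)\,\widehat s_{\lambda;a,b}(z/w)=\prod_{i,j}\frac{1+y_iz_j}{1-x_iz_j}\frac{1+x_iw_j}{1-y_iw_j}.
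\]
Moreover, $\langle s_{\lambda;a,b},\widehat s_{\mu;a,b}\rangle=\delta_{\lambda\mu}$.
\end{theorem}
\begin{proof}
The sum converges by \eqref{eq:degree}. Clear the denominators of $C$ and $\widehat C$ in \eqref{eq:finite}, and let $m,n\to\infty$. Since $\mm$ is nilpotent, the series $\Theta_m$ and $\Theta'_n$ tend to zero.

Put $[\xi,\eta]=\xi^{(1)}\eta^{(2)}-\xi^{(2)}\eta^{(1)}$ for vectors with two coordinates. The limit of the block matrix has entries $1/[\xi_i,\eta_j]$, where $\xi$ runs through the vectors $(x_i,1)$ and then $(-1,w_i)$, and $\eta$ runs through $(-y_j,1)$ and then $(-1,-z_j)$. By Cauchy's determinant formula, its determinant is
\[
\prod_{i<j}[\xi_i,\xi_j][\eta_j,\eta_i]\Big/\prod_{i,j}[\xi_i,\eta_j].
\]
The factors within the diagonal blocks give $\det C\det\widehat C$. The remaining factors are $1+x_iw_j$ and $-(1+y_iz_j)$ in the numerator, and $1-x_iz_j$ and $-(1-y_iw_j)$ in the denominator. This proves the identity.

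Let $P$ and $Q$ be the matrices of Schur coefficients of the two families. Since $N$ is arbitrary, the case $y=w=0$ says that $P^TQ=1$. By \eqref{eq:degree}, both are invertible in the ring of matrices with finitely many nonzero entries in each row and column. Hence $QP^T=1$.
\end{proof}

\begin{corollary}[Skew Cauchy identity]
For all partitions $\mu$ and $\nu$,
\[
\sum_\lambda s_{\lambda/\mu;a,b}(x/y)\,\widehat s_{\lambda/\nu;a,b}(z/w)=\Pi(x/y;z/w)\sum_\rho\widehat s_{\mu/\rho;a,b}(z/w)\,s_{\nu/\rho;a,b}(x/y).
\]
\end{corollary}
\begin{proof}
Omit $a,b$ from the notation, and write $\mathbf x=x/y$ and $\mathbf z=z/w$. Let $\mathbf x'$ and $\mathbf z'$ be new sets of variables. By the duality of the two bases and the branching rules,
\[
s_\rho(\mathbf x')\Pi(\mathbf x';\mathbf z)=\sum_\mu\widehat s_{\mu/\rho}(\mathbf z)s_\mu(\mathbf x'),\qquad
\widehat s_\rho(\mathbf z')\Pi(\mathbf x;\mathbf z')=\sum_\nu s_{\nu/\rho}(\mathbf x)\widehat s_\nu(\mathbf z').
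\]
Now compare the coefficients of $s_\mu(\mathbf x')\widehat s_\nu(\mathbf z')$ in
\[
\sum_\lambda s_\lambda(\mathbf x,\mathbf x')\widehat s_\lambda(\mathbf z,\mathbf z')=\Pi(\mathbf x;\mathbf z)\Pi(\mathbf x';\mathbf z)\Pi(\mathbf x;\mathbf z')\sum_\rho s_\rho(\mathbf x')\widehat s_\rho(\mathbf z').\qedhere
\]
\end{proof}

\begin{remark}\label{rem:analytic}
Fix two pipe dreams and put independent indeterminates on their pipes. Each entry in \eqref{eq:def}, specialized at $x/y$, is a divided difference, at nodes among the $a_k$ and $x_i$, of a polynomial divided by factors $1-b_ku$. So our functions are rational, and their denominators are products of factors $1-a_kb_l$, $1-b_kx_i$, $1+b_ky_i$, $1-a_kz_i$, and $1+a_kw_i$. Hence \eqref{eq:finite} holds for all complex values at which no denominator on either side vanishes.

At such values the sums over growing rectangles converge to $\Pi$ whenever all $\Theta_m$ and $\Theta_n'$ tend to zero. If these products have other limits, \eqref{eq:finite} still evaluates the sum. For $N=1$, the sums converge to $\Pi$ if and only if $(1-\Theta_m)(1-\Theta'_n)\to1$.
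\end{remark}

\section{Classification of Cauchy identities}

\subsection{Deformations of Schur functions}
A \emph{deformation} is a family $P=(P_\lambda)$ in $\Lambda$ with two properties. The matrix $\langle P_\lambda,s_\mu\rangle$ is the identity modulo $\mm$, and modulo each power of $\mm$ it has finitely many nonzero entries in each row and column. As in the proof of Theorem \ref{thm:cauchy}, two deformations satisfy
\begin{equation}\label{eq:PQ}
\sum_\lambda P_\lambda(x/y)\,Q_\lambda(z/w)=\Pi(x/y;z/w)\qquad\text{for all }N
\end{equation}
if and only if $\langle P_\lambda,Q_\mu\rangle=\delta_{\lambda\mu}$. The skew functions are defined by $P_\lambda(x,\tilde x)=\sum_\mu P_{\lambda/\mu}(x)P_\mu(\tilde x)$. We call $P$ \emph{triangular} if $P_{\lambda/\mu}=0$ unless $\mu\subseteq\lambda$.

For Laurent polynomials $f_1,\dots,f_n$ over $R$, let
\[
S(f_1,\dots,f_n)=\det\Big(\oint H(u^{-1})f_i(u)u^{j-1}\Big)_{1\le i,j\le n}.
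\]
Thus $s_\lambda=S(u^{\lambda_1-1},\dots,u^{\lambda_n-n})$. Appending the argument $u^{-n-1}$ does not change $S$, so $n$ can always be taken large. The coefficient of $s_\mu$ in $S(f_1,\dots,f_n)$ is zero if $\ell(\mu)>n$. Otherwise it is the minor of the coefficient matrix of the $f_i$ in the columns $\mu_1-1,\dots,\mu_n-n$.

We call $P$ \emph{free fermionic} if each $P_\lambda$ has the form $S(f_1,\dots,f_n)$ modulo each power of $\mm$. In other words, the Schur coefficients of $P_\lambda$ satisfy the Pl\"ucker relations, or $P_\lambda$ is a KP tau function. No relation is assumed between the $f_i$ for different $\lambda$.

\begin{theorem}[Classification]\label{thm:converse}
Let $P$ and $Q$ be deformations with $P_\emptyset=Q_\emptyset=1$. The following are equivalent.
\begin{enumerate}
\item The identity \eqref{eq:PQ} holds, $P$ and $Q$ are triangular, and $P$ is free fermionic.
\item There are arrays $a,b$ and scalars $\gamma_\lambda\in1+\mm$ such that $P_\lambda=\gamma_\lambda s_{\lambda;a,b}$ and $Q_\lambda=\gamma_\lambda^{-1}\widehat s_{\lambda;a,b}$ for all $\lambda$.
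\end{enumerate}
The arrays and the scalars are unique.
\end{theorem}

By the uniqueness, the data found modulo different powers of $\mm$ are compatible. So we may continue to assume that $\mm$ is nilpotent.

\subsection{Ideals and translations}
The Maya diagram of $\lambda$ has \emph{particles} at the integers $\lambda_r-r$ for $r\ge1$, and \emph{holes} elsewhere. For $k\ne l$, let $E_{lk}$ be the operator on $\Lambda$ that moves a particle from $k$ to $l$. That is, it replaces the argument $u^k$ of $s_\lambda=S(u^{\lambda_1-1},\dots,u^{\lambda_n-n})$ by $u^l$, where $n$ is large, and gives zero if there is no such argument. These are the usual matrix units acting on an exterior power. The Murnaghan-Nakayama rule says that multiplication by the power sum $p_r$ and its adjoint are
\[
p_r=\sum_kE_{k+r,k},\qquad p_r^\perp=\sum_kE_{k-r,k}.
\]

Fix a box $\alpha=(i,j)$ and let $c=j-i$. We call a position $k$ \emph{right} if $k\ge c$ and \emph{left} otherwise. The \emph{rank} $\rk\lambda$ is the number of right particles, so $\alpha\in\lambda$ if and only if $\rk\lambda\ge i$. The partitions of rank $i$ correspond to arbitrary choices of $i$ right particles and $j$ left holes. The rectangle $\rho=((j-1)^{i-1})$ has rank $i-1$.

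Let $I_\alpha$ be the span of the $s_\lambda$ with $\alpha\in\lambda$. By the tableau formula of \cite{BR87}, the polynomial $s_\mu(x_1,\dots,x_{i-1}/y_1,\dots,y_{j-1})$ is zero if $\alpha\in\mu$. Otherwise its lexicographically leading term is $\prod_{r<i}x_r^{\mu_r}\prod_{r<j}y_r^{\max(\mu'_r-i+1,0)}$, and these monomials are distinct. So $I_\alpha$ is the kernel of this specialization. In particular, $I_\alpha$ is an ideal, and $s_\rho$ is not a zero divisor in $\Lambda/I_\alpha$.

Let $\mathcal G$ be the group $1+u\,\mm[u]$. For $g\in\mathcal G$, the \emph{translation} $T_g$ is the automorphism $H(u)\mapsto g(u)H(u)$ of $\Lambda$. Its adjoint $T_g^*$ is multiplication by the symmetric function $\prod_kg(x_k)$. Both operators change degrees by a bounded amount, so they take deformations to deformations. If all products $t_rt_{r'}$ vanish, then
\begin{equation}\label{eq:infinitesimal}
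T_g=1+\sum_rt_rp_r^\perp\qquad\text{for }g=1+\sum_rt_ru^r.
\end{equation}

\begin{lemma}\label{lem:preserve}
The operators $T_g$ and $T_g^*$ preserve the set of functions of the form $S(f_1,\dots,f_n)$.
\end{lemma}
\begin{proof}
The operator $T_g$ multiplies each argument by $g(u^{-1})$. For $T_g^*$, take $n$ so large that all $f_r$ lie in $u^{-n}R[u]$ and $T_g^*S(f_1,\dots,f_n)$ has degree at most $n$. In $n$ variables,
\[
S(f_1,\dots,f_n)(x_1,\dots,x_n)=\det(x_k^nf_r(x_k))\Big/\prod_{k<l}(x_k-x_l).
\]
So $T_g^*S(f_1,\dots,f_n)$ and $S(gf_1,\dots,gf_n)$ agree in $n$ variables. Both involve only the $s_\mu$ with $\ell(\mu)\le n$, so they are equal.
\end{proof}

\begin{lemma}\label{lem:nested}
Let $g\in\mathcal G$. The inclusion $T_gI_\beta\subseteq I_\alpha$ holds if and only if
\begin{enumerate}
\item $g=1$, when $\beta=\alpha$;
\item $g=1-tu$ for some $t\in\mm$, when $\beta=(i,j+1)$;
\item $g=(1-tu)^{-1}$ for some $t\in\mm$, when $\beta=(i+1,j)$.
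\end{enumerate}
\end{lemma}
\begin{proof}
We have $\omega I_\alpha=I_{\alpha'}$ and $\omega T_{g(u)}\omega=T_{1/g(-u)}$, so (3) follows from (2). The operator $T_{1-tu}$ removes vertical strips, which proves the inclusion in (2).

Conversely, assume the inclusion and write $g=g_0\cdot(1+\sum_rt_ru^r)$. In case (1) we take $g_0=1$. In case (2) we choose $g_0=1-tu$ so that $t_1=0$. Suppose that all $t_r$ lie in $\mm^k$, where $k\ge1$, and work modulo $\mm^{k+1}$. Then $T_g=T_{g_0}+\sum t_rp_r^\perp$ by \eqref{eq:infinitesimal}. Separating degrees, we get $t_rp_r^\perp s_\lambda\in I_\alpha$ whenever $\beta\in\lambda$.

Choose $\lambda$ of rank $i$ with a particle at $c+r-1$ and a hole at $c-1$. In case (2), where $r\ge2$, we also require a hole at $c$. Then $\beta\in\lambda$, and $p_r^\perp s_\lambda$ contains a Schur function of rank $i-1$ with coefficient $\pm1$. So $t_r\in\mm^{k+1}$. By induction on $k$, all $t_r$ vanish.
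\end{proof}

For a deformation $P$, let $I_\alpha(P)$ be the span of the $P_\lambda$ with $\alpha\in\lambda$.

\begin{proposition}\label{prop:ideals}
The families $(s_{\lambda;a,b})$ and $(\widehat s_{\lambda;a,b})$ are free fermionic deformations. Their spans $I_\alpha(\,\cdot\,)$ are $T_{(u;a)^\alpha}I_\alpha$ and $T_{(u;b)^\alpha}I_\alpha$, respectively.
\end{proposition}
\begin{proof}
They are deformations by \eqref{eq:degree}, and by \eqref{eq:hat} it is enough to treat the first. Let $n\ge\ell(\lambda)$ and $g=\prod_{k=1-n}^0(1-b_ku)$. For $1\le r\le n$, the function $g\psi_{1-r}$ is a polynomial of degree less than $n$ that is congruent to $u^{r-1}$ modulo $\mm$. Column operations in \eqref{eq:def} therefore show that $s_{\lambda;a,b}$ is a unit of $R$ times
\[
T_g^*S(f_1,\dots,f_n),\qquad f_r=\phi_{\lambda(r)}/g.
\]
By Lemma \ref{lem:preserve}, the family is free fermionic.

We claim that $s_{\lambda;a,b}\in T_{(u;a)^\alpha}I_\alpha$ for $\alpha\in\lambda$. By Lemma \ref{lem:nested}, these ideals decrease as $\alpha$ moves down or right. So we may assume that $\alpha$ is a removable box, and then $\alpha=\lambda(i)^-\preceq\lambda(r)^-$ for $r\le i$. The inverse of $T_{(u;a)^\alpha}$ replaces $f_r$ by $u^cf_r/(u|a)^\alpha$, which lies in $u^cR[u]$ for $r\le i$. Hence it sends $S(f_1,\dots,f_n)$ to a combination of Schur functions of rank at least $i$. Since $T_g^*$ preserves every ideal, the claim follows.

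Thus the elements $T_{(u;a)^\alpha}^{-1}s_{\lambda;a,b}$ with $\alpha\in\lambda$ lie in $I_\alpha$. They are congruent to its Schur basis modulo $\mm$, so they span it.
\end{proof}

\subsection{Rigidity}
We need a standard fact about minors. Let $X_\mu$ be the maximal minors of a matrix with $n$ rows, taken in the columns $\mu_1-1,\dots,\mu_n-n$, and suppose that $X_\lambda$ is invertible. After row reduction, $X_\mu/X_\lambda$ becomes a minor of the reduced matrix. Expanding it gives
\begin{equation}\label{eq:minors}
\frac{X_\mu}{X_\lambda}=\sum_\sigma\pm\prod_k\frac{X_{\lambda[k\to\sigma(k)]}}{X_\lambda}.
\end{equation}
Here $k$ runs over the particles of $\lambda$ that are not in $\mu$, and $\sigma$ runs over the bijections from them to the particles of $\mu$ that are not in $\lambda$. The partition $\lambda[k\to l]$ is obtained from $\lambda$ by moving one particle from $k$ to $l$. We call it a \emph{neighbor} of $\lambda$.

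\begin{proposition}[Rigidity]\label{prop:rigid}
Let $P$ and $Q$ be deformations satisfying \eqref{eq:PQ}, at least one of which is free fermionic. If $I_\alpha(P)$ is an ideal, then $I_\alpha(P)=T_gI_\alpha$ for some $g\in\mathcal G$.
\end{proposition}
\begin{proof}
We use induction on the order of nilpotency of $\mm$. The case $\mm=0$ is trivial. Otherwise let $J$ be the last nonzero power of $\mm$, so that $\mm J=0$. By induction, $I_\alpha(P)\equiv T_gI_\alpha$ modulo $J$ for some $g$. We replace $P$ and $Q$ by $T_g^{-1}P$ and $T_g^*Q$, which preserves the hypotheses by Lemma \ref{lem:preserve}. So we may assume that $I_\alpha(P)\equiv I_\alpha$ modulo $J$.

Let $\pi$ be the projection along $I_\alpha$ onto the span of the $s_\mu$ with $\rk\mu<i$. For $\rk\lambda\ge i>\rk\mu$, put $D_{\lambda\mu}=\langle P_\lambda,s_\mu\rangle\in J$. Define a linear map $D$ on $I_\alpha$ by $Ds_\lambda=\pi P_\lambda=\sum_\mu D_{\lambda\mu}s_\mu$. The elements $P_\lambda-\pi P_\lambda$ form a basis of $I_\alpha$, and $D$ sends them to $\pi P_\lambda$ because $\mm J=0$. Thus
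\[
I_\alpha(P)=\{f+Df: f\in I_\alpha\}.
\]
Since this is an ideal and $J^2=0$, we have
\begin{equation}\label{eq:linear}
D(hf)=\pi(h\,Df)\qquad(h\in\Lambda,\ f\in I_\alpha).
\end{equation}
Also, $Q_\mu$ is orthogonal to $s_\lambda+Ds_\lambda$, so $\langle Q_\mu,s_\lambda\rangle=-D_{\lambda\mu}$. We determine $D$ in three steps.

\smallskip
\emph{Step 1: $D_{\lambda\mu}=0$ unless $\lambda$ and $\mu$ are neighbors.}

Suppose first that $P$ is free fermionic. Let $\rk\lambda=i$, and apply \eqref{eq:minors} to the Schur coefficients of $P_\lambda$. All factors lie in $\mm$. Since $\rk\mu<i$, each product contains a move from right to left, whose factor lies in $J$. So products of two or more factors vanish, as required.

Now let $\rk\lambda>i$. Apply \eqref{eq:minors} to the ratio $s_\lambda/s_\rho$ of minors of the Jacobi-Trudi matrix, over the fraction field of $\Z[h_1,h_2,\dots]$. Each product contains at least two moves from left to right, and their numerators lie in $I_\alpha$. Clearing denominators, we get $s_\rho^r s_\lambda\in I_\alpha^2$ for some $r$. By \eqref{eq:linear}, the map $D$ vanishes on $I_\alpha^2$, so $\pi(s_\rho^rDs_\lambda)=0$. Since $s_\rho$ is not a zero divisor in $\Lambda/I_\alpha$, we get $Ds_\lambda=0$.

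Suppose next that $Q$ is free fermionic. For $\rk\mu=i-1$, we apply \eqref{eq:minors} to the Schur coefficients of $Q_\mu$. Each product contains a move from left to right, whose factor lies in $J$, and we conclude as before. It remains to exclude $D_{\lambda\mu}\ne0$ with $\rk\mu<i-1$. Take such a pair with $\rk\mu$ maximal, and let $\mu^+=\mu[-r\to r]$ for a large $r$. Since $Ds_\lambda$ is a finite sum, the coefficient of $s_{\mu^+}$ in $\pi(p_{2r}Ds_\lambda)$ is $\pm D_{\lambda\mu}$. By \eqref{eq:linear}, we have $D_{\nu\mu^+}\ne0$ for some $s_\nu$ that occurs in $p_{2r}s_\lambda$. By maximality, $\rk\mu^+=i-1$. So $\mu^+$ is obtained from $\nu$ by one move from right to left. Hence $\rk\nu=i$, and $\nu$ has a particle at $r$. But then $\nu=\lambda[-r\to r]$, which has rank greater than $i$. This is a contradiction.

\smallskip
By Step 1, we have $Ds_\lambda=0$ for $\rk\lambda>i$, and
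\[
Ds_\lambda=\sum_{k,l}t^\lambda_{kl}E_{lk}s_\lambda\qquad\text{for }\rk\lambda=i,
\]
where $k$ runs over the right particles and $l$ over the left holes of $\lambda$. Consider \eqref{eq:linear} for $h=p_r$ and $f=s_\lambda$ of rank $i$. The terms of $p_r$ that move a particle from a left position to a right position contribute to neither side.

\smallskip
\emph{Step 2: $t^\lambda_{kl}$ does not depend on $\lambda$.}

Let $\nu=\lambda[q\to q+r]$, where $r\ge1$ and the positions $q$ and $q+r$ are on the same side and differ from $k$ and $l$. Compare the coefficients of $E_{lk}E_{q+r,q}s_\lambda$ in $D(p_rs_\lambda)=\pi(p_rDs_\lambda)$. On each side this term arises only from the two commuting moves $q\to q+r$ and $k\to l$. So $t^\nu_{kl}=t_{kl}^\lambda$.

By such moves we can bring the other $i-1$ right particles to prescribed positions far to the right, and the other $j-1$ left holes to prescribed positions far to the left. This connects any two partitions of rank $i$ with a particle at $k$ and a hole at $l$. We write $t_{kl}$ for the common value.

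\smallskip
\emph{Step 3: $t_{kl}$ depends only on $k-l$.}

For $h=p_1$, equation \eqref{eq:linear} says that the commutator
\[
\Big[\sum_{k\ge c>l}t_{kl}E_{lk},\ \sum_{q\ne c-1}E_{q+1,q}\Big]=\sum_{k\ge c>l}(t_{k+1,l}-t_{k,l-1})E_{lk}
\]
kills every $s_\lambda$ of rank $i$. Hence $t_{k+1,l}=t_{k,l-1}$, and we can write $t_{kl}=t_{k-l}\in J$.

\smallskip
For large $r$, the element $\pm t_r$ is a Schur coefficient of $Q_\rho$ in degree $|\rho|+r$. So only finitely many $t_r$ are nonzero, and $g=1+\sum t_ru^r$ lies in $\mathcal G$. We have shown that $D=\pi\sum t_rp_r^\perp$ on $I_\alpha$. By \eqref{eq:infinitesimal} and $J^2=0$, the graph of this map is $T_gI_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Theorem \ref{thm:cauchy} and Propositions \ref{prop:branch} and \ref{prop:ideals} show that (2) implies (1).

Assume (1). For $f\in\Lambda$, the coefficient of $P_\lambda$ in $fP_\mu$ is $\langle Q_\lambda,fP_\mu\rangle=\langle Q_{\lambda/\mu},f\rangle$, which vanishes unless $\mu\subseteq\lambda$. So every $I_\alpha(P)$ is an ideal. By Proposition \ref{prop:rigid}, we have $I_\alpha(P)=T_{g_\alpha}I_\alpha$, and $g_\alpha$ is unique by Lemma \ref{lem:nested}(1). The span $I_{(1,1)}(P)$ is the orthogonal complement of $Q_\emptyset=1$, so $g_{(1,1)}=1$.

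If $\beta$ is the right or the lower neighbor of $\alpha$, then $I_\beta(P)\subseteq I_\alpha(P)$. By Lemma \ref{lem:nested}, every edge $e$ therefore has a unique label $a_e\in\mm$ with
\[
g_{e^+}=(1-a_eu)\,g_{e^-}.
\]
Going around a vertex gives $(1-a_\eW u)(1-a_\eN u)=(1-a_\eS u)(1-a_\eE u)$. Thus $a$ is an array and $g_\alpha=(u;a)^\alpha$. Exchanging $P$ and $Q$, we obtain a unique array $b$ with $I_\alpha(Q)=T_{(u;b)^\alpha}I_\alpha$.

By Proposition \ref{prop:ideals}, the families $P$ and $(s_{\mu;a,b})$ have the same spans $I_\alpha(\,\cdot\,)$, and so do $Q$ and $(\widehat s_{\mu;a,b})$. Expand $P_\lambda=\sum_\mu\langle P_\lambda,\widehat s_{\mu;a,b}\rangle\,s_{\mu;a,b}$. If some box $\alpha$ lies in $\lambda$ but not in $\mu$, then the coefficient of $s_{\mu;a,b}$ vanishes because $P_\lambda\in I_\alpha(P)$. If $\alpha$ lies in $\mu$ but not in $\lambda$, then it vanishes because $P_\lambda$ is orthogonal to $I_\alpha(Q)$. Hence $P_\lambda=\gamma_\lambda s_{\lambda;a,b}$, and the formula for $Q_\lambda$ follows by duality. Any pair of arrays as in (2) gives the same spans, so it equals $(a,b)$.
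\end{proof}

\begin{remark}
Both hypotheses in Theorem \ref{thm:converse} are needed. Take $R=\Z[[t]]$. The Hall-Littlewood functions $P_\lambda(x;t)$ and their Hall duals are triangular. They are not free fermionic, since by \eqref{eq:minors} a homogeneous free fermionic $P_\lambda$ is a multiple of $s_\lambda$. On the other hand, $P_\lambda=(1+tE_{0,2})s_\lambda$ and $Q_\lambda=(1-tE_{2,0})s_\lambda$ are free fermionic and satisfy \eqref{eq:PQ}. Here $P_{(1)}P_{(2)}=P_{(3)}+P_{(2,1)}-tP_{(1)}$, so $Q$ is not triangular.
\end{remark}

\appendix

\section{Comparison with the six vertex model}\label{sec:sv}

We prove Theorem \ref{thm:degen}(1). In \cite{Nap23}, the function $s_{\lambda/\mu;a,b}(x/y)$ is a partition function of paths that move down and right through $N$ rows. They enter at the top in the columns $\mu_j-j+1$ and leave at the bottom in the columns $\lambda_i-i+1$. In column $k$ of a row with variables $(x,y)$, the vertex weights are
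\[
\begin{array}{c|c|c|c|c|c}
\text{empty}&\text{two paths}&\text{vertical}&\text{horizontal}&\text{top to right}&\text{left to bottom}\\\hline
1-b_kx&y+a_k&1+b_ky&x-a_k&1-a_kb_k&x+y
\end{array}
\]
divided by $1+b_ky$ for $k\le0$ and by $1-b_kx$ for $k>0$. If $\lambda,\mu\subseteq(m^n)$, only the columns in $\mathcal I$ contribute. Dividing by $1-b_kx$ in all of these columns instead multiplies the partition function by $\prod_{k=1-n}^0H(b_k)$.

The empty vertex now has weight $1$. In this normalization, the LGV lemma for the free fermionic six vertex model \cite[Proposition A.2]{Nap23} states that the partition function is $\det(Z_{\mu_j-j+1\to\lambda_i-i+1})_{1\le i,j\le n}$, where $Z_{l\to k}$ is the partition function of one path from column $l$ to column $k$. For diagonal arrays, $\phi_e$ and $\psi_e$ depend only on $c(e^+)$. So it remains to show that
\[
Z_{l\to k}=\oint H(u^{-1})\phi_k\psi_l.
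\]

Both sides multiply as matrices when rows are stacked, the right side by Proposition \ref{prop:mult}. So we may take $N=1$. By Lemma \ref{lem:edge}, both sides vanish for $k<l$ and equal $H(b_k)$ for $k=l$. For $k>l$, we have $\phi_k\psi_l\in R[u]$ and $H(u^{-1})=1+(x+y)/(u-x)$. The right side is then
\[
(x+y)\,(\phi_k\psi_l)(x)=\frac{1-a_lb_l}{1-b_lx}\cdot\prod_{l<r<k}\frac{x-a_r}{1-b_rx}\cdot\frac{x+y}{1-b_kx},
\]
which is the weight of the only path from $l$ to $k$. \qed

\end{document}
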